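\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx,amsmath,amssymb}
\usepackage{fullpage,microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Pin}{\Psi^{\mathrm{in}}}
\newcommand{\Pout}{\Psi^{\mathrm{out}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}
\title[Weak limits of Monge--Amp\`ere measures]{Weak limits of Monge--Amp\`ere measures and the plurisubharmonic ordering}
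\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ belong to the Cegrell class $\F$ of a hyperconvex domain in $\C^n$, $n\ge2$. We prove that the weak limits of $(\ddc u_j)^n$, along sequences in $\F$ of bounded mass that converge to $u$ in $\Lloc$, are exactly the finite measures dominating $(\ddc u)^n$ in the plurisubharmonic ordering. This answers a question of Bedford for zero boundary values. We also determine the closure of the set of solutions of the Monge--Amp\`ere equation with finitely many point masses, and we characterize maximal Monge--Amp\`ere measures by a continuity property. For Hessian operators of order $m<n$, the corresponding description fails.
\end{abstract}
\maketitle

\section{Introduction and main results}

The complex Monge--Amp\`ere operator is the member of highest order in the family
\[
H_m(u)=(\ddc u)^m\wedge\beta^{n-m},\qquad 1\le m\le n .
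\]
Here $\ddc=\frac i\pi\partial\bar\partial$ and $\beta=\ddc|z|^2$, so that $(\ddc\log|z|)^n=\delta_0$. Throughout, $n\ge2$ and $\Omega\subset\C^n$ is a bounded hyperconvex domain. Measures are positive, and $\rightharpoonup$ denotes weak convergence, tested on $C_c(\Omega)$. We write $M(u)=\int_\Omega(\ddc u)^n$ for the total mass.

Bedford and Taylor~\cite{BT82} proved that the operator is continuous along monotone sequences of bounded plurisubharmonic (psh) functions, and Xing~\cite{Xi96} extended this to convergence in capacity. Let $\E_0(\Omega)$ be the class of bounded psh functions with zero boundary limits and finite mass, and put $\E_0^c=\E_0(\Omega)\cap C(\overline\Omega)$. Cegrell~\cite{Ce04} defined the operator on the class $\F=\F(\Omega)$ of limits of decreasing sequences in $\E_0(\Omega)$ with bounded masses.

Compactness arguments, however, give only convergence in $\Lloc$. Cegrell~\cite{Ce83} found that the operator is discontinuous in this topology, and Lelong~\cite{Le83} showed that functions with zero Monge--Amp\`ere measure are dense. Bedford~\cite[p.~69]{Be93} asked for a description of the cluster points of $(\ddc u_j)^n$ when bounded psh functions $u_j$ converge in $\Lloc$ to a given bounded function $u$. This is Question~2 in the list of Dinew, Guedj and Zeriahi~\cite{DGZ16}. In the absence of boundary conditions and uniform bounds, every measure occurs (Proposition~\ref{prop:local}). We consider the question in the setting of the Dirichlet problem, where $u_j\in\F$ and the masses are bounded.

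In that setting one restriction is known. Following Bengtson~\cite{Be17}, order the finite measures on $\Omega$ by
\begin{equation}\label{order}
\nu\succeq\mu\quad\Longleftrightarrow\quad
\int_\Omega(-\varphi)\,d\nu\ge\int_\Omega(-\varphi)\,d\mu
\quad\text{for all }\varphi\in\E_0^c .
\end{equation}
Every cluster point $\nu$ satisfies $\nu\succeq(\ddc u)^n$. Inequalities of this kind underlie the convergence criteria of Cegrell~\cite{Ce06} and Bengtson~\cite{Be17}. A measure $\mu$ is \emph{maximal} if no other measure of the same mass dominates it. A function $u\in\F$ is \emph{minimal} if no other function in $\F$ of the same mass lies below it. Nguyen~\cite{Ng18} introduced the analogous ordering $\succeq_m$, with $m$-subharmonic test functions, and asked whether minimal functions have maximal measures. Do and Nguyen~\cite{DN26} recently showed that they need not. This leaves open what the ordering of measures says about functions.

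Our first result shows that it describes the discontinuity of the operator completely.

\begin{theorem}\label{thm:limits}
Let $u\in\F$, and let $\nu$ be a finite measure on $\Omega$. The following are equivalent.
\begin{enumerate}
\item $\nu\succeq(\ddc u)^n$.
\item There are $u_j\in\F$ with $u_j\to u$ in $\Lloc$, $(\ddc u_j)^n\rightharpoonup\nu$ and $\sup_jM(u_j)<\infty$.
\item There are $u_j\in\E_0^c$ with $u_j\to u$ in $\Lloc$, $(\ddc u_j)^n\rightharpoonup\nu$ and $M(u_j)\to\nu(\Omega)$.
\end{enumerate}
If $\Omega$ is smooth and strongly pseudoconvex, the functions in \textup{(iii)} can be chosen smooth and strictly psh on $\overline\Omega$.
\end{theorem}

The new assertion is that (i) is sufficient. We deduce it from a stronger statement, in which the approximating measures are prescribed exactly.

\begin{theorem}\label{thm:atoms}
Let $u\in\F$, and let $\nu\succeq(\ddc u)^n$ be a finite measure. Let $\nu_j$ be any finitely supported measures on $\Omega$ with bounded masses and $\nu_j\rightharpoonup\nu$. Then there are $G_j\in\F$ such that
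\[
(\ddc G_j)^n=\nu_j,\qquad G_j\to u\quad\text{in }\Lloc .
\]
In particular, for every finitely supported measure $\nu$, the closure in $\Lloc$ of the set of solutions is
\begin{equation}\label{closure}
\overline{\{G\in\F:(\ddc G)^n=\nu\}}=\{u\in\F:\nu\succeq(\ddc u)^n\}.
\end{equation}
\end{theorem}

Nonuniqueness for point masses is classical; see for instance~\cite{CP97}. Formula~\eqref{closure} gives its exact extent. On the unit ball, for example, the smooth function $\frac12(|z|^2-1)$ is a limit of solutions of $(\ddc G)^n=\delta_0$, all of which have the same total mass as the limit. Poletsky~\cite{Po03} and Nivoche~\cite{Ni04} approximated psh functions by multipole Green functions. There the poles are chosen according to the function, whereas here they are given in advance.

Theorem~\ref{thm:limits} also explains how the two orders compared in~\cite{Ng18,DN26} are related.

\begin{corollary}\label{cor:order}
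\leavevmode
\begin{enumerate}
\item Two finite measures satisfy $\nu\succeq\mu$ if and only if there are $u_j\le v_j$ in $\E_0^c$ such that $(\ddc u_j)^n\rightharpoonup\nu$ and $(\ddc v_j)^n\rightharpoonup\mu$, with $M(u_j)\to\nu(\Omega)$ and $M(v_j)\to\mu(\Omega)$.
\item Let $u\in\F$. The measure $(\ddc u)^n$ is maximal if and only if $(\ddc u_j)^n\rightharpoonup(\ddc u)^n$ for every sequence in $\F$ with $u_j\to u$ in $\Lloc$ and $M(u_j)\to M(u)$.
\end{enumerate}
\end{corollary}

Thus the ordering of measures is the weak closure of the pointwise ordering. For $m=n$, the minimal functions of~\cite{DN26} with nonmaximal measures are points of discontinuity of the operator, even along sequences whose masses converge.

The proof of Theorem~\ref{thm:atoms} begins with Poletsky's disc theorem, which approximates $(\ddc u)^n$ by an average of boundary measures of analytic discs centered at the atoms of $\nu_j$. We must then move mass from the boundary of each disc to its center while hardly changing the function. We gather the mass into logarithmic poles and join these to the discs by rational curves. Along each curve we add a narrow well of the form
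\[
\max\{\eta\log(\text{distance to the curve}),\,-\eta^{1-n}g\},
\]
where $g$ is harmonic on the curve apart from logarithmic singularities. Where $g>0$, the well tends to zero in $L^1$ as $\eta\to0$. The point where $g=+\infty$ receives an atom. The points where $g=-\infty$ would destroy plurisubharmonicity, and the main step is to cancel them against the logarithmic poles, using up the mass of those poles.

Section~\ref{sec:discs} contains the reduction to discs, and Section~\ref{sec:transport} contains the construction. Section~\ref{sec:proofs} proves the results stated above. Section~\ref{sec:other} treats sequences without boundary conditions and shows that Theorem~\ref{thm:limits} fails for $H_m$ and $\succeq_m$ whenever $m<n$. We do not determine the exact set of limits for $2\le m<n$. For uniformly bounded sequences without boundary conditions, we determine only its closure.

\section{The ordering and analytic discs}\label{sec:discs}

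After a dilation, we may assume that $\Omega$ lies in the unit ball $B$. Choose a negative $\rho_0\in\E_0^c$ and put
\[
\rho=\sum_{k\ge1}2^{-k-1}\max\{|z|^2-2,\,k\rho_0\}.
\]
This function is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies $-1\le\rho<0$ on $\Omega$. On each compact subset of $\Omega$, $\ddc\rho$ dominates a positive multiple of $\beta$.

\subsection{Approximation and stability}

Besides Bedford--Taylor theory, we use the following results.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \cite{Ce04} Every nonpositive psh function is a decreasing limit of functions in $\E_0^c$. Hence~\eqref{order} extends to all such test functions, including $-1$. If $u\in\F$ and $v$ is psh with $u\le v\le0$, then $v\in\F$ and $(\ddc u)^n\succeq(\ddc v)^n$. If $u_j\in\F$ have bounded masses and decrease to $u$, then $u\in\F$, $(\ddc u_j)^n\rightharpoonup(\ddc u)^n$ and $M(u_j)\to M(u)$. The classes $\E_0(\Omega)$ and $\F$ are convex cones, and $M^{1/n}$ is subadditive on $\F$.
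\item \cite[Section~5]{Ce04} A finite measure $\mu$ that vanishes on pluripolar sets equals $(\ddc u)^n$ for a unique $u\in\F$. If $v\in\F$ and $(\ddc v)^n\ge\mu$, then $v\le u$.
\item \cite{ACCP09} If $W\in\F$ and $\nu\le(\ddc W)^n$, there is $G\in\F$ with $G\ge W$ and $(\ddc G)^n=\nu$.
\item \cite{Xi96}, \cite[Section~3]{KH09} If $W\le G$ belong to $\F$, and $\varphi$ is psh with $-1\le\varphi\le0$, then
\[
\int_\Omega(G-W)^n(\ddc\varphi)^n\le n!\int_\Omega(-\varphi)\bigl((\ddc W)^n-(\ddc G)^n\bigr).
\]
\item If the measure in (B) has a density in $C(\overline\Omega)$, then $u\in\E_0^c$~\cite{Bl96}. If $\Omega$ is smooth and strongly pseudoconvex and the density is smooth and positive on $\overline\Omega$, then $u\in C^\infty(\overline\Omega)$~\cite{CKNS85}.
\end{enumerate}

The first lemma is a weighted form of B\l ocki's stability estimate~\cite{Bl93}.

\begin{lemma}\label{lem:stability}
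Suppose that the measures of $u,v\in\F$ vanish on pluripolar sets. For every compact $K\subset\Omega$,
\[
\|u-v\|_{L^1(K)}^n\le C_K\int_\Omega(-\rho)\,\bigl|(\ddc u)^n-(\ddc v)^n\bigr| .
\]
\end{lemma}

\begin{proof}
Let $w\in\F$ have the measure $|(\ddc u)^n-(\ddc v)^n|$. By (B), $v+w\le u$ and $u+w\le v$. Apply (D) with $W=w$, $G=0$ and $\varphi=\rho$, and use H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $u\in\E_0^c$ and $0<t<1$. Let $w$ be continuous and psh near $\{u\le-t/4\}$, with $|w-u|<t^2/2$ on this set. There is $v\in\E_0^c$ such that
\[
(1+t)u\le v\le u,\qquad M(v)=(1+t)^nM(u),\qquad v=w-t^2\ \text{ on }\{u<-2t\}.
\]
\end{lemma}

\begin{proof}
On $\{u\le-t/4\}$ put $v=\max\{w-t^2,(1+t)u\}$. The first entry is the larger one where $u<-2t$, and the second is the larger one where $u>-t/2$. Extend $v$ by $(1+t)u$. Stokes' theorem gives its mass.
\end{proof}

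\begin{lemma}\label{lem:regular}
For $u\in\F$ there are $u_k\in\E_0^c$ with $u_k\ge u$, $u_k\to u$ in $\Lloc$, $(\ddc u_k)^n\rightharpoonup(\ddc u)^n$ and $M(u_k)\to M(u)$, together with compactly supported measures $\mu_k$ of bounded density and numbers $c_k<1$, such that
\[
\mu_k\le c_k(\ddc u_k)^n,\qquad M(u_k)-\mu_k(\Omega)\to0 .
\]
\end{lemma}

\begin{proof}
By (A) and a diagonal argument, we may assume that $u\in\E_0^c$. Apply Lemma~\ref{lem:glue} to a mollification $w$ of $u$, and put $u_t=v/(1+t)$. Then $u_t\ge u$, $M(u_t)=M(u)$, and $u_t\to u$ uniformly as $t\to0$. The measures therefore converge weakly. Since the masses are equal, the mass of $(\ddc u_t)^n$ outside the compact set $\{u\le-3t\}$ tends to zero. Near that set $u_t$ is smooth. Let $\mu_t$ be the restriction of $(1-t)(\ddc u_t)^n$ to it.
\end{proof}

\subsection{Systems of discs}

Let $\lambda$ be normalized arclength on the boundary of the unit disc $\D$, and let $\nu\ne0$ be a finitely supported measure on $\Omega$. A \emph{system of discs} for $\nu$ consists of finitely many polynomial maps $f^l:\C\to\C^n$ whose first components have degree at least two, weights $a_l>0$, and a smooth radial probability density $\chi$ supported in a ball $\{|z|\le\varepsilon_0\}$, such that
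\begin{equation}\label{system}
\nu=\sum_la_l\delta_{f^l(0)},\qquad
L:=\bigcup_lf^l(\overline\D)+\{|z|\le\varepsilon_0\}\subset\Omega .
\end{equation}
Its \emph{density} is the smooth function
\[
h(z)=\sum_la_l\int\chi\bigl(z-f^l(\zeta)\bigr)\,d\lambda(\zeta),
\]
which is supported in $L$ and has integral $\nu(\Omega)$. Its \emph{potential} is the solution $u_h\in\E_0^c$ of $(\ddc u_h)^n=h\,dV$.

Poletsky's theorem~\cite{Po91} states that, for a bounded continuous function $\varphi$ on a domain $D\subset\C^n$, the function
\[
\widehat\varphi(z)=\inf\Bigl\{\int\varphi\circ f\,d\lambda:\ f\text{ holomorphic near }\overline\D,\ f(\overline\D)\subset D,\ f(0)=z\Bigr\}
\]
is a psh minorant of $\varphi$. By uniform approximation, the infimum may be taken over polynomial maps whose first component has degree at least two. We combine this with a separation argument, as in~\cite{BS92}.

\begin{proposition}\label{prop:discs}
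Let $u$, $\nu$ and $\nu_j\ne0$ be as in Theorem~\ref{thm:atoms}. Let $K\subset\Omega$ be compact and $\varepsilon'>0$. For all large $j$, the measure $\nu_j$ has a system of discs with $\|u_h-u\|_{L^1(K)}<\varepsilon'$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. By Lemma~\ref{lem:regular}, choose $u'\in\E_0^c$ with $u'\ge u$ and $\|u'-u\|_{L^1(K)}<\varepsilon$, and a compactly supported measure $\mu$ of bounded density such that
\[
\mu\le c\,(\ddc u')^n\quad\text{with }0<c<1,\qquad M(u')-\mu(\Omega)<\varepsilon .
\]
By (A), $\nu\succeq(\ddc u')^n$. Let $D_j\Subset\Omega$ be domains increasing to $\Omega$, with $D_j\supset\supp\mu\cup\supp\nu_j$. We claim that, for large $j$,
\begin{equation}\label{inner-order}
\int(-\varphi)\,d\nu_j\ge\int(-\varphi)\,d\mu\quad\text{for all nonpositive }\varphi\in\PSH(D_j).
\end{equation}
Otherwise, along a subsequence, there are such functions $\varphi_j$ with $\int(-\varphi_j)\,d\nu_j<1=\int(-\varphi_j)\,d\mu$. They do not tend to $-\infty$ locally uniformly, so we may assume that they converge in $\Lloc$ to a nonpositive $\varphi\in\PSH(\Omega)$. Then $\int(-\varphi)\,d\mu=1$. If $\psi\in C_c(\Omega)$ and $0\le\psi\le-\varphi$, Hartogs' lemma gives $\psi\le-\varphi_j+o(1)$ uniformly on $\supp\psi$. Hence $\int\psi\,d\nu\le1$, and so $\int(-\varphi)\,d\nu\le1$. But $\nu\succeq(\ddc u')^n\ge\mu/c$ gives $\int(-\varphi)\,d\nu\ge1/c$. This proves the claim.

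Fix $j$ so large that~\eqref{inner-order} holds and $-\rho<\varepsilon$ on $\partial D_j$, and write $D=D_j$. Let $\mathcal S$ be the convex set of finite sums $\sum a_l(f^l)_*\lambda$, where $\sum a_l\delta_{f^l(0)}=\nu_j$ and the $f^l$ are polynomial maps as above with $f^l(\overline\D)\subset D$. If $\varphi\in C(\overline D)$ vanishes on $\partial D$, then $\widehat\varphi\le0$ by the maximum principle, and
\[
\inf_{\sigma\in\mathcal S}\int\varphi\,d\sigma=\int\widehat\varphi\,d\nu_j\le\int\widehat\varphi\,d\mu\le\int\varphi\,d\mu .
\]
By the Hahn--Banach theorem, $\mu$ lies in the weak-$*$ closure of the bounded set $\mathcal S$ in $C_0(D)^*$. Consequently some sequence $\sigma_k\in\mathcal S$ converges weakly on $\overline D$ to $\mu+\mu'$, where $\mu'$ is a measure on $\partial D$ of mass at most $\nu_j(\Omega)$.

Choose a radial mollifier $\chi$ of radius $\varepsilon_0$ so small that the closed $\varepsilon_0$-neighborhood of $D$ lies in $\Omega$, that $-\rho<\varepsilon$ on $\supp(\mu'*\chi)$, and that $\mu*\chi-\mu$ has total variation less than $\varepsilon$. The functions $\sigma_k*\chi$ converge uniformly to $(\mu+\mu')*\chi$. For large $k$, the density $h=\sigma_k*\chi$ therefore satisfies
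\[
\int_\Omega(-\rho)\,\bigl|h\,dV-(\ddc u')^n\bigr|\le\bigl(3+\nu_j(\Omega)\bigr)\varepsilon .
\]
Lemma~\ref{lem:stability} gives the result if $\varepsilon$ is small enough.
\end{proof}

\section{Moving mass along rational curves}\label{sec:transport}

The following proposition is the main step.

\begin{proposition}\label{prop:transport}
Let $\nu$ have a system of discs with density $h$, and let $L$ be as in~\eqref{system}. Suppose that $v\in\E_0^c$ is smooth near $L$, and that the density of $(\ddc v)^n$ is strictly greater than $h$ on $L$. For every $\varepsilon>0$ there is $W\in\F$ such that
\[
(\ddc W)^n\ge\nu,\qquad M(W)\le M(v)+\varepsilon,\qquad\|W-v\|_{L^1(\Omega)}\le\varepsilon .
\]
\end{proposition}

The hypothesis makes $v$ strictly psh near $L$. Fix $\kappa>1$ such that the density of $(\ddc v)^n$ is still strictly greater than $\kappa^{3n}h$ on $L$. Fix $t_0>0$ with $v<-3t_0$ on $L$. Choose $c_0>0$ such that the closed $3c_0$-neighborhood of $\{-2t_0\le v\le-t_0\}$ lies in $\Omega\setminus L$, and let $S^*$ be the closed $c_0$-neighborhood of the same set.

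In this section, $c$, $C$ and the constants in $O(\cdot)$ depend only on these data. We choose three parameters in the following order: an integer $q\ge3$, a large integer $N$, and a small $\eta>0$. Set
\begin{equation}\label{scales}
\theta=3/q,\qquad s=N^{-q},\qquad r=s/N^2,\qquad\text{so that}\qquad s^{1+\theta}=r/N .
\end{equation}
Until $N$ is fixed, $o(1)$ refers to $N\to\infty$ with $q$ fixed, uniformly in all other indices. We write $z=(z_1,z_*)\in\C\times\C^{n-1}$, and similarly $F=(F_1,F_*)$ for maps.

\subsection{A polynomial model}

Let $Z=(X,Y)$, with $Y=(Y_2,\dots,Y_n)$, be coordinates on $\C^n$, and let $\|\cdot\|$ be the maximum norm. With the conventions $Y_1=1$ and $Y_{n+1}=0$, define for integers $d\ge2$
\[
K_d(Z)=\frac1d\log\max_{1\le k\le n}\bigl|X^{d-1}Y_{k+1}-Y_k^d\bigr|,\qquad
T_d(X)=\bigl(X^{1-d},X^{1-d^2},\dots,X^{1-d^{n-1}}\bigr).
\]
These polynomials form the standard extremal example for the effective Nullstellensatz, which goes back to Masser and Philippon; see~\cite{Ko88}. The next lemma shows that, far from the origin, $K_d$ is a logarithmic pole plus a well along the curve $Y=T_d(X)$.

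\begin{lemma}\label{lem:model}
The function $K_d$ is continuous and psh on $\C^n$, and $K_d\le\log^+\|Z\|+1$. For $\|Z\|\ge8$ we have $\bigl|K_d-\log\|Z\|-\Lambda_d\bigr|\le2$, where
\[
\Lambda_d=\begin{cases}
\max\Bigl\{\dfrac1d\log\dfrac{\|Y-T_d(X)\|}{|X|},\,-d^{n-1}\log|X|\Bigr\},&4\|Y\|\le|X|,\\[2mm]
0,&4\|Y\|>|X| .
\end{cases}
\]
In particular, the sequence $(K_d)$ is bounded in $\Lloc(\C^n)$.
\end{lemma}

\begin{proof}
A common zero of the polynomials would give $Y_n=\dots=Y_1=0$, which is impossible. This proves continuity, and the upper bound is immediate. For $X\ne0$, put $y_k=Y_k/X$ and $p_k=y_{k+1}-y_k^d$. Then $K_d=\log|X|+d^{-1}\log\max|p_k|$.

Suppose that $\|Z\|\ge8$ and $4\|Y\|\le|X|$. Put $\tau_k=X^{-d^{k-1}}$ and $e_k=y_k-\tau_k$ for $1\le k\le n+1$. All $y_k$ and $\tau_k$ have modulus at most $1/4$, so
\[
|p_k-e_{k+1}|=|y_k^d-\tau_k^d|\le d\,4^{1-d}|e_k|\le\tfrac12|e_k| .
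\]
Since $e_1=0$, it follows that $\frac12\max|e_k|\le\max|p_k|\le\frac32\max|e_k|$. Finally,
\[
\max|e_k|=\max\bigl\{\|Y-T_d(X)\|/|X|,\,|X|^{-d^n}\bigr\},
\]
which gives the estimate.

Suppose now that $\|Z\|\ge8$ and $4\|Y\|>|X|$. Only a lower bound is needed. If $|X|\le\|Y\|/2$, choose $k\ge2$ with $|Y_k|=\|Z\|$. The $k$th polynomial then has modulus at least $\|Z\|^d/2$. Otherwise $|X|\ge\|Z\|/2\ge4$, so $|y_1|\le1/4$. For the first $k$ with $|y_{k+1}|>1/4$ we have $|p_k|\ge1/8$. In both cases $K_d\ge\log\|Z\|-2$. The last assertion follows from compactness for psh functions.
\end{proof}

\subsection{Concentration into logarithmic poles}

We first replace the convolution in the definition of $h$ by a finite sum. For each $l$, let $\mathcal L_l$ be a translate of the lattice $(s/N)\mathbb Z^{2n}\subset\C^n$ such that $|(f^l_1)'(0)+b_1|\ge s/(2N)$ for all $b\in\mathcal L_l$. For $b\in\mathcal L_l$ with $\chi(b)>0$, consider the disc and the weight
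\begin{equation}\label{small-discs}
f(\zeta)=f^l(\zeta)+\zeta b,\qquad a=a_l\,\chi(b)\Big/\sum_{b'\in\mathcal L_l}\chi(b') .
\end{equation}
Then $f(\overline\D)\subset L$, and the sum of the measures $a\delta_{f(0)}$ is $\nu$. Let $\omega_1,\dots,\omega_N$ be the $N$th roots of unity. We call each pair $(f,k)$ a \emph{site}, with position $f(\omega_k)$ and weight $a/N$.

\begin{lemma}\label{lem:poles}
For large $N$ there are finitely many ellipsoids $E_i=\{|A_i(z-p_i)|<r_i\}\Subset\Omega$ with disjoint closures, numbers $\alpha_i>0$, and an assignment of each index $i$ to one site, with the following properties.
\begin{enumerate}
\item The complex linear maps $A_i$ and $A_i^{-1}$ have norm at most $C$, and $cr\le r_i\le r$. If $i$ is assigned to a site with position $y$, then $s\le|p_{i,1}-y_1|\le|p_i-y|\le Cs$.
\item A site of weight $a/N$ receives at most $CN^{4n}$ indices. Their numbers $\alpha_i$ have sum $a/N$, and each is at least $c\,aN^{-4n-1}$.
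\item The numbers $\gamma_i=\kappa^2\alpha_i^{1/n}$ are at most $r^2$. There is $v_1\in\PSH(\Omega)$, equal to $v$ outside $\bigcup E_i$, such that $\|v_1-v\|_{L^1(\Omega)}\le Cr^2$ and $v_1-\gamma_i\log|A_i(z-p_i)|$ is smooth and psh on $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\C^n$ into half-open cubes of side $s$, and let a cube $Q$ contain the position $y$ of a site. For fixed $l$ and $k$, the points $f^l(\omega_k)+\omega_kb$, $b\in\mathcal L_l$, form an isometric copy of $\mathcal L_l$. Hence $(1+o(1))N^{2n}$ of them lie in $Q$. For these points $\chi(b)=\chi(y-f^l(\omega_k))+O(s)$, because $\chi$ is radial. The denominator in~\eqref{small-discs} is $(1+o(1))(N/s)^{2n}$. Summing over $l$ and $k$ gives a Riemann sum for $h(y)$. Thus $Q$ contains at most $CN^{2n+1}$ sites, and their total weight is $(h(y)+o(1))s^{2n}$.

Put $Q'=Q+(2s,0,\dots,0)$. Choose a linear map $A$ such that the form $\omega_A=\frac12\ddc|Az|^2$ satisfies $\omega_A\le\ddc v$ on $Q'$ and $\omega_A=(1-o(1))\ddc v(y)$. Fix, once and for all, finitely many disjoint closed balls in the open unit cube with total volume greater than $\kappa^{-n}$. Fill $A(Q')$, up to a proportion $o(1)$, with cubes of side $r$, and place a scaled copy of these balls in each. Their inverse images under $A$ are our ellipsoids in $Q'$, with $A_i=A$. Since $\int_{E_i}\omega_A^n=r_i^{2n}$, the choice of $\kappa$ gives
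\[
\sum_{E_i\subset Q'}(r_i/\kappa)^{2n}\ge(h(y)+c)s^{2n}.
\]
Take the sites of $Q$ in turn. Assign unused ellipsoids of $Q'$ to each site until the sum of their numbers $(r_i/\kappa)^{2n}$ first reaches its weight. The total excess is at most $CN^{2n+1}r^{2n}=o(s^{2n})$, so there are enough ellipsoids. Discard those that remain. Divide the weight of each site among its ellipsoids in proportion to $r_i^{2n}$, and call the shares $\alpha_i$. Then $\gamma_i\le r_i^2$. Since $Q'$ contains at most $CN^{4n}$ ellipsoids, (i) and (ii) follow.

On $E_i$ define
\[
v_1=v+\gamma_i\Bigl(\log\frac{|A_i(z-p_i)|}{r_i}+\frac12-\frac{|A_i(z-p_i)|^2}{2r_i^2}\Bigr).
\]
The added term and its gradient vanish on $\partial E_i$. As $\gamma_i\le r_i^2$ and $\omega_A\le\ddc v$, this proves (iii).
\end{proof}

\subsection{Rational curves through the poles}

We attach to each disc one nearly linear branch for every ellipsoid assigned to it. The size of each junction is chosen so that the function $g$ below stays positive, but is small, far out on that branch.

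\begin{lemma}\label{lem:curves}
Let $N$ be large. Let $f$ be one of the discs~\eqref{small-discs}, let $a$ be its weight, and let $I$ be the set of indices assigned to its sites. There are a rational map $F$ with values in $\C^n$ and a function $g$ with the following properties, where $U=\{\zeta\in\C:|F_1(\zeta)|<2\}$.
\begin{enumerate}
\item The set $U$ is bounded, $F$ is holomorphic near $\overline U$, $F(0)=f(0)$ and $F_1'(0)\ne0$.
\item There are discs $V_i\Subset U\setminus\{0\}$, $i\in I$, with disjoint closures. On $V_i$ a function $x=F_1-\mathrm{const}$ is a coordinate whose image contains $\{|x|\le s/5\}$, and
\[
|F-p_i-(x,xb_i)|\le rN^{-2},\qquad g=\alpha_i\Bigl(\log\frac{N|x|}r+O(1)\Bigr),
\]
where $b_i\in\C^{n-1}$ and $|b_i|\le C$.
\item The function $g$ is harmonic near $\overline U$, except at $0$ and at the point $x=0$ of each $V_i$. The function $g+(1+\theta)a\log|\zeta|$ is harmonic near $0$, and $g>0$ on $\overline U\setminus\bigcup V_i$.
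\item There are finitely many conformal embeddings $\iota_k:\overline\D\to U\setminus\bigcup\overline{V_i}$ such that $F(\iota_k(\overline\D))\subset\Omega$, the sets $\iota_k(\frac12\D)$ cover $F^{-1}(S^*)$, and
\[
\sum_k\sup_\D g\circ\iota_k\le C\theta a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if its product with every power of $N$ is $o(1)$. By Lemma~\ref{lem:poles}(ii), both $|I|$ and $a/\alpha_i$ are bounded by powers of $N$.

For $i$ assigned to $(f,k)$, choose $\zeta_i$ on the unit circle within distance $r$ of $\omega_k$, keeping these points at mutual distance at least $crN^{-4n}$. The vectors $e_i=p_i-f(\zeta_i)$ satisfy
\[
s/2\le|e_{i,1}|\le|e_i|\le Cs .
\]
We need two estimates for $P(\zeta)=\sum_{i\in I}\alpha_i\log|1-\zeta_i/\zeta|$. Suppose first that $\zeta$ has distance at least $N^{-2}$ from all the $\omega_k$. Then $|1-\zeta^{-N}|\ge c/N$ by the minimum principle. Since $rN^2=s$,
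\begin{equation}\label{P-far}
P(\zeta)=\frac aN\log|1-\zeta^{-N}|+O(as)\ge-o(a).
\end{equation}
Suppose next that $|\zeta-\omega_k|\le N^{-2}$, and let $\zeta_i$ be a nearest chosen point. Then
\begin{equation}\label{P-near}
P(\zeta)-\alpha_i\log|\zeta-\zeta_i|=o(a).
\end{equation}
Indeed, $\prod_{k'\ne k}|\zeta-\omega_{k'}|=(1+o(1))N$, which controls the other sites. The remaining points of the same site have total weight at most $a/N$, and their distances from $\zeta$ are bounded below by a power of $1/N$.

Define $t_i>0$ by
\begin{equation}\label{necks}
(1+\theta)\alpha_i\log t_i=\theta\alpha_i\log\frac{20}{|e_{i,1}|}-\theta a-(1+\theta)\sum_{j\ne i}\alpha_j\log|\zeta_i-\zeta_j| .
\end{equation}
By~\eqref{P-near} and $\alpha_i\le a/N$, the right-hand side is $-(\theta+o(1))a$. In particular $t_i\le e^{-\theta N/3}$. Put
\begin{align*}
F(\zeta)&=f(\zeta)+\sum_{i\in I}t_i\Bigl(\frac1{\zeta-\zeta_i}+\frac1{\zeta_i}\Bigr)e_i,\\
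g(\zeta)&=\theta a+\sum_{i\in I}\alpha_i\Bigl(\log\Bigl|1-\frac{\zeta_i+t_i}\zeta\Bigr|+\theta\log\Bigl|1-\frac{\zeta_i}\zeta\Bigr|\Bigr).
\end{align*}

The discs $D_i=\{|\zeta-\zeta_i|<t_i^{1/2}\}$ are disjoint. Outside them, $F-f$ and $(g-\theta a-(1+\theta)P)/a$ are negligible. Since $(1+\theta)\alpha_i\log t_i^{1/2}=-(\theta/2+o(1))a$, estimates~\eqref{P-far} and~\eqref{P-near} give $g\ge\theta a/3$ there. Property (i) also follows: each $\zeta_i$ is a pole of $F_1$, we have $|f_1'(0)|\ge s/(2N)$, and $f_1$ has the same leading term as $f_1^l$. The last fact gives $U\subset\{|\zeta|\le C\}$.

On $D_i$ use the coordinate $\xi=t_i/(\zeta-\zeta_i)$. By~\eqref{necks}, up to negligible errors,
\begin{equation}\label{branch}
F=p_i+(\xi-1)e_i,\qquad
\frac g{\alpha_i}=\log\Bigl|1-\frac1\xi\Bigr|+\theta\log\frac{20}{|e_{i,1}\xi|}.
\end{equation}
Take $V_i=\{|\xi-1|<1/2\}$, $x=F_1-F_1(\zeta_i+t_i)$ and $b_i=e_{i,*}/e_{i,1}$. By Cauchy's estimates, $dx/d\xi-e_{i,1}$ is negligible on $V_i$. Hence $x$ is a coordinate there, and $x=(1+o(1))e_{i,1}(\xi-1)$. Together with~\eqref{branch} and $s^{1+\theta}=r/N$, this proves (ii).

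On $\overline U\cap D_i$ we have $|e_{i,1}\xi|\le4$, because $\Omega\subset B$. If $|\xi|\ge s^{-1/2}$, then~\eqref{branch} gives $g/\alpha_i\ge\theta\log5-o(1)$. If $|\xi|\le s^{-1/2}$ and $|\xi-1|\ge1/2$, it gives $g/\alpha_i\ge\frac\theta2\log(1/s)-C$. Both bounds are positive for large $N$. The remaining assertions of (iii) follow from the formula for $g$ and from $\sum_I\alpha_i=a$.

To prove (iv), first consider the points of $F^{-1}(S^*)$ outside $\bigcup D_i$. There $f(\zeta)$ has distance at least $c_0$ from $L\supset f(\overline\D)$, so $1+c\le|\zeta|\le C$. These points can be covered by at most $C$ discs of a small fixed radius, centered at such points, whose closed doubles lie in $\{1+c/2\le|\zeta|\le2C\}$ and are mapped by $F$ into $\Omega$. On the doubles $g=(\theta+o(1))a$, by~\eqref{P-far}.

At the points of $F^{-1}(S^*)\cap D_i$ we have $c/s\le|\xi|\le C/s$. In the same way, cover them by at most $C$ discs in the $\xi$ plane, of radius a small fixed multiple of $1/s$, whose closed doubles lie in $\{|\xi|\ge c/(2s)\}$ and are mapped into $\Omega$. On the doubles, \eqref{branch} gives $g\le C(s+\theta)\alpha_i\le C\theta\alpha_i$. Summation over $i$ proves (iv).
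\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
Let $R>1$ be a large constant, to be chosen independently of $q$, $N$ and $\eta$. Put
\[
\ell=(8R)^{\kappa^n-1}r/N,
\]
and use the coordinate $X=x/\ell$ on each $V_i$. Lemma~\ref{lem:curves}(ii) becomes
\begin{equation}\label{g-local}
g=\kappa^n\alpha_i\log|X|+\alpha_i\Bigl((\kappa^n-1)\log\frac{8R}{|X|}+O(1)\Bigr).
\end{equation}
For large $R$ this shows that $g>0$ on $V_i\cap\{|X|\ge1\}$. Fix $q$, and then fix a large $N$. From now on $o(1)$ refers to $\eta\to0$, and $C_N$ denotes constants that may depend on everything except $\eta$.

\smallskip
\emph{Step 1: separation of the curves near the boundary.}
Each $F_1$ is a finite branched covering of $\{|z_1|<2\}$ by $U$. For given $z_1$, call the pairs $(F,\zeta)$ with $F_1(\zeta)=z_1$ the \emph{sheets} over $z_1$. Here $F$ runs through all the curves, and roots are counted with multiplicity. The number $J$ of sheets does not depend on $z_1$.

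Choose a common regular value of the maps $F_1$, different from all the values $F_1(0)$. By adding to the second component of each $F$ an arbitrarily small polynomial vanishing at $0$, we can make the numbers $F_2(\zeta)$ distinct for the sheets over this value. Lemma~\ref{lem:curves} remains valid, with $2rN^{-2}$ in (ii). The product of the squared differences of the numbers $F_2(\zeta)$ is now a holomorphic function of $z_1$ that is not identically zero. Hence only finitely many points of $\overline B$ are the image $F(\zeta)$ of two sheets. Choose $t\in[t_0,2t_0]$ such that $S=\{v=-t\}$ avoids them. By compactness there is $0<\delta<c_0$ such that
\begin{equation}\label{separation}
\text{for each $z\in S$, at most one sheet over $z_1$ satisfies $|F(\zeta)-z|<\delta$.}
\end{equation}
We also take $\delta$ so small that all the sets $F(\iota_k(\overline\D))$ have distance greater than $3n\delta$ from $\partial\Omega$.

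\smallskip
\emph{Step 2: the well along one curve.}
Fix a curve $F$. For $i\in I$ put $d_i=\lceil\kappa\alpha_i^{1/n}/\eta\rceil$, so that
\begin{equation}\label{degrees}
d_i\eta\to\gamma_i/\kappa,\qquad(d_i\eta)^n\to\kappa^n\alpha_i .
\end{equation}
We first bend the curve so that it matches the model of Lemma~\ref{lem:model}. The map $\ell T_{d_i}(X)$ is meromorphic in $\zeta\in V_i$ and has a single pole. Let $\Pi_i(\zeta)$ be its principal part. Since $\|T_d\|\le(3/2)^{1-d}$ for $|X|\ge3/2$, the Cauchy integral over $|X|=3/2$ shows that $\Pi_i\to0$ uniformly on the complement in $\C$ of $V_i\cap\{|X|<2\}$. By the maximum principle, the holomorphic map $\ell T_{d_i}(X)-\Pi_i$ tends to zero uniformly on $V_i$. Hence
\[
\Gamma_i=F_*+\sum_{j\in I}\bigl(\Pi_j-\Pi_j(0)\bigr)-\ell T_{d_i}(X)
\]
is holomorphic on $V_i$ and tends to $F_*$ uniformly. Let $\vartheta(X)$ be a smooth cutoff, equal to $0$ for $|X|\le2$ and to $1$ for $|X|\ge3$. Define
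\[
\Gamma=\Gamma_i+\ell\,\vartheta(X)T_{d_i}(X)\ \text{ on }V_i,\qquad
\Gamma=F_*+\sum_{j\in I}\bigl(\Pi_j-\Pi_j(0)\bigr)\ \text{ on }U\setminus\bigcup V_i .
\]
Then $\Gamma(0)=F_*(0)$ and $\Gamma\to F_*$ uniformly on $U$. The map $\Gamma$ is holomorphic outside the annuli $2\le|X|\le3$, and on these annuli it converges to $F_*$ in $C^2$.

We now work on $\widetilde U=U\times\{|z_*|<1\}$, where we write $z=(F_1(\zeta),z_*)$. Over $V_i$ use the holomorphic coordinates
\[
Z=(X,Y),\qquad Y=(z_*-\Gamma_i)/\ell .
\]
For small $\eta$, Lemma~\ref{lem:curves}(ii) gives $|z-p_i-\ell(X,Y+Xb_i)|\le3\ell/N$. Therefore
\begin{equation}\label{radius}
\log\bigl(|A_i(z-p_i)|/\ell\bigr)=\log\|Z\|+O(1)\qquad\text{for }\|Z\|\ge8 .
\end{equation}
If $N$ is large enough in terms of $R$, then $z$ maps the set $\mathcal P_i=\{\|Z\|\le8R^2\}$ into $E_i$.

Outside the sets $\{\|Z\|\le7\}$ define
\[
\Pout=\max\bigl\{\eta\log|z_*-\Gamma(\zeta)|,\,-\eta^{1-n}g(\zeta)\bigr\},
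\]
where the second entry is omitted for $\zeta\in V_i$ with $|X|<4$. This omission causes no discontinuity. Indeed, if $1\le|X|\le5$ and $\|Z\|>7$, then $|z_*-\Gamma|\ge6\ell$ and $g$ has a positive lower bound, so the first entry is the larger one for small $\eta$. Thus $\Pout$ is psh except over the annuli $2\le|X|\le3$. The $C^2$ convergence there shows that $\Pout+\eta|z|^2$ is psh for small $\eta$. Since $g>0$ wherever the second entry is used,
\begin{equation}\label{outer-bounds}
\eta\log|z_*-\Gamma(\zeta)|\le\Pout\le C_N\eta .
\end{equation}

Near $\mathcal P_i$ define
\[
\Pin=d_i\eta\,K_{d_i}(Z)-\gamma_i\log\frac{|A_i(z-p_i)|}\ell+\gamma_i\Bigl(1-\frac1\kappa\Bigr)\log(8R).
\]
We compare the two functions on the shell $8\le\|Z\|\le8R^2$. By Lemma~\ref{lem:model}, \eqref{degrees} and~\eqref{radius}, for small $\eta$,
\begin{equation}\label{inner}
\Pin=d_i\eta\,\Lambda_{d_i}+\gamma_i\Bigl(\Bigl(1-\frac1\kappa\Bigr)\log\frac{8R}{\|Z\|}+O(1)\Bigr).
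\end{equation}
The constants in $O(1)$ in~\eqref{g-local} and~\eqref{inner} do not depend on $R$. On the part of the shell where $4\|Y\|>|X|$, we have $\|Y\|\ge2$, and hence $\Pout=o(1)$, while $\Lambda_{d_i}=0$. On the remaining part $|X|=\|Z\|$. With $H=\eta\log(\|Y-T_{d_i}(X)\|/|X|)$, we have there
\[
\Pout=\max\{H,-\eta^{1-n}g\}+o(1),\qquad
d_i\eta\,\Lambda_{d_i}=\max\{H,-\eta^{1-n}(d_i\eta)^n\log|X|\}.
\]
Choose $R$ so large that $(\kappa^n-1)\log R$ and $(1-1/\kappa)\log R$ exceed both of these $O(1)$ terms in modulus by at least one. For small $\eta$, \eqref{g-local} and~\eqref{degrees} then give $g>(d_i\eta)^n\log|X|$ on $|X|=8$, and the reverse inequality on $|X|=8R^2$. It follows from~\eqref{inner} that
\[
\Pin>\Pout\ \text{ on }\|Z\|=8,\qquad\Pin<\Pout\ \text{ on }\|Z\|=8R^2 .
\]
Both functions are continuous near the shell. We may therefore define $\Psi_F$ to be $\Pin$ for $\|Z\|\le8$, $\max\{\Pin,\Pout\}$ on the shell, and $\Pout$ outside all the $\mathcal P_i$. The function $\Psi_F+\eta|z|^2$ is psh on $\widetilde U\setminus\bigcup\mathcal P_i$, and
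\begin{equation}\label{cancel}
\Psi_F+\eta|z|^2+\gamma_i\log|A_i(z-p_i)|\quad\text{is psh over }V_i ,
\end{equation}
the two logarithms being cancelled at $p_i$. By the last assertion of Lemma~\ref{lem:model} and by~\eqref{outer-bounds}, the mean value of $|\Psi_F|$ over $\mathcal P_i$ is at most $C\gamma_i$ for small $\eta$.

\smallskip
\emph{Step 3: the sum over the sheets.}
For $z\in B$ put
\[
\psi(z)=\sum_{(F,\zeta)}\Psi_F(\zeta,z_*)+J\eta|z|^2-C_N'\eta ,
\]
where the sum runs over the sheets over $z_1$. By~\eqref{outer-bounds}, we can choose the constant $C_N'$ so that $\psi\le-\eta$ outside $\bigcup E_i$. Direct images under finite proper holomorphic maps preserve plurisubharmonicity, so $\psi$ is psh outside the images of the $\mathcal P_i$. On $E_i$ exactly one term of the sum has $\zeta\in V_i$, and no other term meets any $\mathcal P_j$, since the ellipsoids are disjoint. By~\eqref{cancel} and Lemma~\ref{lem:poles}(iii),
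\[
v_1+\psi\in\PSH(\Omega).
\]
The images of the $\mathcal P_i$ are disjoint and $\gamma_i\le r^2$. Together with~\eqref{outer-bounds}, this gives
\begin{equation}\label{psi-small}
\|\psi\|_{L^1(\Omega)}\le Cr^2+C_N\eta .
\end{equation}

Since $F_1'(0)\ne0$, the functions $\zeta$ and $w=z_*-\Gamma(\zeta)$ are holomorphic coordinates centered at $f(0)$. In these coordinates, the sheet through $\zeta=0$ contributes the psh function
\[
\Psi_F=\max\bigl\{\eta\log\|w\|,\ \eta^{1-n}(1+\theta)a\log|\zeta|\bigr\}+\text{a bounded function}.
\]
By Demailly's comparison theorem~\cite{De93}, a bounded term does not change the Monge--Amp\`ere mass at an isolated singularity. That mass is therefore $\eta^{n-1}\eta^{1-n}(1+\theta)a\ge a$. Near an atom of $\nu$, the function $v_1+\psi$ is the sum of these functions, taken over all discs with that center, and of a bounded psh function. The operator is superadditive, so the mass of $v_1+\psi$ at each atom of $\nu$ is at least the mass of $\nu$ there.

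\smallskip
\emph{Step 4: the boundary values.}
The wells reach $\partial\Omega$. We show that they can be closed at the cost of little mass. For each curve and each embedding $\iota_k$ of Lemma~\ref{lem:curves}(iv), put $\sigma_k=(\log2)^{-1}\sup_\D g\circ\iota_k$. Choose $0<\tau_k<1/2$ such that $F_1\circ\iota_k$ has no critical point on $|\tau|=\tau_k$. For $(\tau,w)\in\D\times\D^{n-1}$ define
\begin{align*}
\Phi_k(\tau,w)&=\bigl(F_1(\iota_k(\tau)),\ \Gamma(\iota_k(\tau))+2\delta w\bigr),\\
\varphi_k(\tau,w)&=\max\bigl\{\eta\log\|w\|,\ \eta^{1-n}\sigma_k\log|\tau|,\ \eta^{1-n}\sigma_k\log\tau_k\bigr\}.
\end{align*}
For small $\eta$, the map $\Phi_k$ is holomorphic with values in $\Omega$. The function $\varphi_k$ is bounded and psh, and it vanishes on the boundary of the polydisc. Its Monge--Amp\`ere measure has mass $\sigma_k$ and is carried by a torus in $\{|\tau|=\tau_k\}$. Near that torus $\Phi_k$ is locally biholomorphic.

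Let $\mu_0$ be the sum of the measures $(\Phi_k)_*(\ddc\varphi_k)^n$ over all curves and all $k$. By Lemma~\ref{lem:curves}(iv), $\mu_0(\Omega)\le C\theta$. Every germ of a bounded psh function at a point of $\Omega$ is, up to an additive constant, the germ of an element of $\E_0(\Omega)$. Covering the tori by finitely many small open sets, we see that $\mu_0$ is dominated by the measure of a finite sum of such elements. By (B), $\mu_0=(\ddc\psi_0)^n$ for some $\psi_0\in\E_0(\Omega)$. The function $\psi_0\circ\Phi_k$ is negative, and its measure dominates $(\ddc\varphi_k)^n$. The comparison principle on the polydisc gives
\[
\psi_0\circ\Phi_k\le\varphi_k .
\]

Let $z\in S$, and consider a sheet $(F,\zeta)$ over $z_1$. The set $S$ does not meet the ellipsoids, so $\Psi_F=\Pout$ at $(\zeta,z_*)$. If $|F(\zeta)-z|\ge\delta$, then $\Psi_F(\zeta,z_*)\ge\eta\log(\delta/2)$ by~\eqref{outer-bounds}. Otherwise $F(\zeta)\in S^*$. Then $\zeta=\iota_k(\tau)$ for some $k$ and some $|\tau|<1/2$, and $z=\Phi_k(\tau,w)$ with $\|w\|<1$. Hence
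\[
\psi_0(z)\le\varphi_k(\tau,w)\le\max\bigl\{\eta\log\|w\|,-\eta^{1-n}g(\zeta)\bigr\}\le\Psi_F(\zeta,z_*)+C_N\eta .
\]
By~\eqref{separation}, the second case occurs for at most one sheet. As $\psi_0\le0$, we obtain $\psi\ge\psi_0-C_N\eta$ on $S$. For a suitable constant $C_N''$ independent of $\eta$, the function $\phi=\psi_0+C_N''\eta v\in\E_0(\Omega)$ thus satisfies $\phi<\psi$ on $S$. The inequality holds near $S$, because $\psi$ is continuous there. Consequently
\[
W=\begin{cases}v_1+\psi&\text{on }\{v\le-t\},\\ v+\max\{\psi,\phi\}&\text{on }\{v>-t\}\end{cases}
\]
is psh on $\Omega$. Since $\psi\le-\eta$ on $\{v>-t\}$, we have $W=v+\phi$ near $\partial\Omega$. For large $j$, the functions $\max\{W,-j\}$ belong to $\E_0(\Omega)$ and have mass $M(v+\phi)$. Hence $W\in\F$, and (A) gives
\[
M(W)^{1/n}\le(1+C_N''\eta)M(v)^{1/n}+(C\theta)^{1/n}.
\]
The atoms of $\nu$ lie in $L$, so Step~3 gives $(\ddc W)^n\ge\nu$. Finally, $|W-v_1|\le|\psi|$ almost everywhere. By Lemma~\ref{lem:poles}(iii) and~\eqref{psi-small},
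\[
\|W-v\|_{L^1(\Omega)}\le Cr^2+C_N\eta .
\]
Take $q$ large, then $N$ large, and then $\eta$ small.
\end{proof}

\section{The set of limit measures}\label{sec:proofs}

The necessary condition is known; compare~\cite{Ce06,Be17}. We include its short proof.

\begin{lemma}\label{lem:necessary}
Let $u_j\in\F$ have bounded masses. If $u_j\to u\in\PSH(\Omega)$ in $\Lloc$ and $(\ddc u_j)^n\rightharpoonup\nu$, then $u\in\F$ and $\nu\succeq(\ddc u)^n$.
\end{lemma}

\begin{proof}
The functions $v_j=(\sup_{k\ge j}u_k)^*$ decrease to $u$. By (A), they belong to $\F$ and $(\ddc u_j)^n\succeq(\ddc v_j)^n$. In particular their masses are bounded, so $u\in\F$ and $(\ddc v_j)^n\rightharpoonup(\ddc u)^n$. The test functions in~\eqref{order} are continuous and vanish on $\partial\Omega$, so we may pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
Let $\mathcal G_j$ be the set of solutions in $\F$ of $(\ddc G)^n=\nu_j$. It is nonempty by (C), applied to a sum of multiples of pluricomplex Green functions. If $\nu_j=0$ for infinitely many $j$, then $\nu=0$ and $u=0$, and we take $G_j=0$ for those $j$. We may therefore assume that $\nu_j\ne0$. By Proposition~\ref{prop:discs} and a diagonal argument, it suffices to show that the potential $u_h$ of any system of discs for $\nu_j$ lies in the $L^1$ closure of $\mathcal G_j$.

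Let $t>0$ be so small that $L\subset\{u_h<-2t\}$. Choose a smooth strongly pseudoconvex domain $D\Subset\Omega$ containing $\{u_h\le-t^2/4\}$. By (E) there is a psh function $w\in C^\infty(\overline D)$ with
\[
(\ddc w)^n=h\,dV+(t^2/4)^n\beta^n,\qquad w=0\ \text{ on }\partial D .
\]
The comparison principle gives $u_h+\frac{t^2}4(|z|^2-1)\le w\le u_h+\frac{t^2}4$ on $D$. Lemma~\ref{lem:glue} now provides $v\in\E_0^c$ that satisfies the hypotheses of Proposition~\ref{prop:transport}, with
\[
(1+t)u_h\le v\le u_h,\qquad M(v)=(1+t)^n\nu_j(\Omega).
\]
Apply that proposition with $\varepsilon=t$ to obtain $W$. By (C) there is $G\in\mathcal G_j$ with $G\ge W$. Using (D) with $\varphi=|z|^2-1$, we get
\[
\int_\Omega(G-W)^n\beta^n\le n!\bigl(M(W)-\nu_j(\Omega)\bigr)\le n!\Bigl(\bigl((1+t)^n-1\bigr)\nu_j(\Omega)+t\Bigr).
\]
Thus $G\to u_h$ in $L^1(\Omega)$ as $t\to0$, which proves the first assertion. Taking $\nu_j=\nu$ gives one inclusion in~\eqref{closure}, and Lemma~\ref{lem:necessary} gives the other.
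\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma~\ref{lem:necessary}. Assume (i). Choose finitely supported $\nu_j\rightharpoonup\nu$ with $\nu_j(\Omega)=\nu(\Omega)$, and let $G_j$ be given by Theorem~\ref{thm:atoms}. Approximate each $G_j$ as in Lemma~\ref{lem:regular}. A diagonal sequence $u_j$ satisfies (iii).

By the same lemma, we can arrange that $(\ddc u_j)^n$ is within $1/j$, in total variation, of a measure with bounded density. It is then within $2/j$ of a measure whose density is smooth and positive on $\overline\Omega$. If $\Omega$ is smooth and strongly pseudoconvex, replace $u_j$ by the solution for this density. The last assertion follows from (E) and Lemma~\ref{lem:stability}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
If sequences as in (i) exist, then $(\ddc u_j)^n\succeq(\ddc v_j)^n$ by (A), and we pass to the limit. Conversely, let $\nu\succeq\mu$. Restrict $\mu$ to a large compact set and convolve it with a radial mollifier. The resulting measures approximate $\mu$ weakly and in mass, and they are dominated by $\mu$ in the ordering, by the submean inequality. By (E) and a diagonal argument, we may thus assume that $\mu=(\ddc v)^n$ with $v\in\E_0^c$. Let $u_j\to v$ be given by Theorem~\ref{thm:limits}(iii), and put $v_j=\max\{u_j,v\}$. By Hartogs' lemma and the inequalities $v\le v_j\le0$, we have $v_j\to v$ uniformly. Hence $(\ddc v_j)^n\rightharpoonup\mu$. Since $M(v_j)\le M(v)$, the masses converge as well.

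For (ii), let $u_j\to u$ and $M(u_j)\to M(u)$. Every cluster point $\nu$ of $(\ddc u_j)^n$ satisfies $\nu(\Omega)\le M(u)$ and $\nu\succeq(\ddc u)^n$. Testing with $-1$ shows that the masses are equal, so maximality forces $\nu=(\ddc u)^n$. If $(\ddc u)^n$ is not maximal, apply Theorem~\ref{thm:limits}(iii) to a different dominating measure of the same mass.
\end{proof}

\section{Free boundary values and lower Hessian orders}\label{sec:other}

\subsection{Sequences without boundary conditions}

The ordering disappears when the boundary values are left free. This case needs only a refinement of Lelong's argument~\cite{Le83}.

\begin{proposition}\label{prop:local}
Let $u$ be a bounded psh function on $\Omega$. Consider the weak limits of $(\ddc u_j)^n$ along sequences of bounded psh functions with $u_j\to u$ in $\Lloc$.
\begin{enumerate}
\item The weak closure of the set of limits along uniformly bounded sequences consists of all Radon measures supported in $\supp\ddc u$.
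\item Without a uniform bound, every Radon measure on $\Omega$ is a limit.
\end{enumerate}
\end{proposition}

\begin{proof}
If $u$ is pluriharmonic on a ball $D\Subset\Omega$, the Chern--Levine--Nirenberg inequality bounds the mass of $(\ddc u_j)^n$ on a smaller ball by $C\|u_j-u\|_\infty^{n-1}\|u_j-u\|_{L^1(D)}$. This proves the support condition in (i).

For the converse, normalize so that $-2\le u\le-1$. Fix $A>0$ and a continuous function $0\le h\le1$. By~\cite[Theorem~4.2.13]{Ho94}, $u$ is the $\Lloc$ limit of functions $\phi_j=N_j^{-1}\log|f_j|$ with $f_j$ holomorphic. Put
\[
v=A(|z|^2-1)-2,\qquad v_j=\max\{\phi_j,v\},\qquad v_j^+=\max\{\phi_j,-2\}.
\]
Both sequences tend to $u$. Since $v_j$ is continuous, and pluriharmonic on $\{v_j>v\}$, the currents $(v_j-v)(\ddc v_j)^k\wedge(\ddc v)^{n-1-k}$ vanish for $1\le k\le n-1$. Applying $\ddc$ gives
\[
(\ddc v_j)^n=\ddc v_j\wedge(\ddc v)^{n-1}\rightharpoonup A^{n-1}\ddc u\wedge\beta^{n-1}.
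\]
In the same way, $(\ddc v_j^+)^n=0$.

Given $k$, choose a smooth strongly pseudoconvex $D\Subset\Omega$ containing $\{k\rho\le-1/4\}$. Ko\l odziej's subsolution theorem~\cite{Ko95} gives a bounded psh function $w_j$ on $D$ with the boundary values of $v_j$ and with $(\ddc w_j)^n=h(\ddc v_j)^n$. By comparison, $v_j\le w_j\le v_j^+$, so $w_j\to u$. By Hartogs' lemma, $w_j\le-1/2$ for large $j$. Thus $\max\{w_j,k\rho\}$ extends by $k\rho$ to a psh function on $\Omega$ with values in $[-A-2,0]$, which equals $w_j$ on $\{k\rho<-A-2\}$. A diagonal sequence shows that $hA^{n-1}\ddc u\wedge\beta^{n-1}$ is a limit along a uniformly bounded sequence. Measures of this form make up a convex cone whose closure contains the Dirac mass at every point of $\supp\ddc u$. This proves (i).

For (ii), apply (i) to $u+\varepsilon|z|^2$, let $\varepsilon\to0$, and take a diagonal sequence.
\end{proof}

\subsection{Hessian operators of lower order}

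We work on the unit ball and put $\rho_B=|z|^2-1$. For $m$-subharmonic functions and the classes $\E_{0,m}$ and $\F_m$, see~\cite{Bl05,Lu15}. The ordering $\succeq_m$ is defined by~\eqref{order} with continuous test functions in $\E_{0,m}(B)$. The restriction of an $m$-subharmonic function to a complex hyperplane is $(m-1)$-subharmonic, a fact used in~\cite{DN26}. For $m<n$ the converse is false, and every function with this restriction property gives a constraint on the limits.

\begin{lemma}\label{lem:convex}
Let $2\le m\le n$. Let $u,\varphi\in C^\infty(\overline B)$ vanish on $\partial B$. Suppose that $u$ is $m$-subharmonic and that $\varphi$ is $(m-1)$-subharmonic on every complex hyperplane. If $u_j\in\F_m(B)$ have bounded Hessian masses, $u_j\to u$ in $\Lloc$ and $H_m(u_j)\rightharpoonup\nu$, then
\[
\int_B(-\varphi)\,d\nu\ge\int_B(-\varphi)H_m(u).
\]
\end{lemma}

\begin{proof}
Let $w\in C^\infty(\overline B)$ be $m$-subharmonic and zero on $\partial B$. Put $f=w-u$ and $I(t)=\int_B(-\varphi)H_m(u+tf)$ for $0\le t\le1$. Stokes' theorem gives
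\[
I''(t)=m(m-1)\int_Bdf\wedge d^cf\wedge\ddc\varphi\wedge\bigl(\ddc(u+tf)\bigr)^{m-2}\wedge\beta^{n-m}.
\]
Wedging with $df\wedge d^cf$ restricts the other forms to the hyperplane $\ker\partial f$. There $\ddc\varphi$ and $\ddc(u+tf)$ are $(m-1)$-positive, so the integrand is nonnegative by G\aa rding's inequality~\cite[Section~2]{Bl05}. Hence $I(1)\ge I(0)+I'(0)$, that is,
\begin{equation}\label{tangent}
\int_B(-\varphi)H_m(w)\ge\int_B(-\varphi)H_m(u)+m\int_B(u-w)\,\ddc\varphi\wedge(\ddc u)^{m-1}\wedge\beta^{n-m}.
\end{equation}

We extend~\eqref{tangent} to $\F_m(B)$. First let $w\in\E_{0,m}(B)\cap C(\overline B)$ satisfy $w\ge A\rho_B$. Extend it by $A\rho_B$, mollify, subtract a small constant, and take a regularized maximum with $A\rho_B$. This gives smooth $m$-subharmonic functions that equal $A\rho_B$ near $\partial B$ and converge uniformly to $w$. Their masses are constant, so~\eqref{tangent} holds for $w$. By~\cite{Lu15}, every $w\in\F_m(B)$ is a decreasing limit of functions $w_k\in\E_{0,m}(B)\cap C(\overline B)$. The functions $\max\{w_k,k\rho_B\}$ also decrease to $w$, and their Hessian measures converge weakly with bounded masses. Thus~\eqref{tangent} holds on $\F_m(B)$.

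Finally, $u_j\to u$ in $L^1(B)$, because the spherical means of negative subharmonic functions increase with the radius. Take $w=u_j$ and let $j\to\infty$.
\end{proof}

\begin{proposition}
Let $1\le m<n$. There is a measure $\nu$ on $B$ with smooth positive density such that $\nu\succeq_mH_m(\rho_B)$ and the two masses are equal, but $\nu$ is not the weak limit of $H_m(u_j)$ for any sequence in $\F_m(B)$ that has bounded masses and converges to $\rho_B$ in $\Lloc$.
\end{proposition}

\begin{proof}
Put $Q_a=|z_*|^2-a|z_1|^2$ and $a=(n-m)/m$. Then $Q_a$ is $m$-subharmonic and $H_m(Q_a)=0$. Let $\Theta=(\ddc Q_a)^{m-1}\wedge\beta^{n-m}$. Choose a nonzero smooth function $\chi\ge0$, supported in $\{|z|<1/2\}$, so small in $C^2$ that
\[
\nu=\beta^n-\ddc\chi\wedge\Theta
\]
is positive. This measure has the same mass as $\beta^n=H_m(\rho_B)$. For bounded continuous $\varphi$ we have, in the sense of distributions,
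\begin{equation}\label{test}
\int_B(-\varphi)\,d\nu-\int_B(-\varphi)\beta^n=\int_B\chi\,\ddc\varphi\wedge\Theta .
\end{equation}
The right-hand side is nonnegative for $m$-subharmonic $\varphi$, and it is positive for $\varphi=\rho_B$. Hence $\nu\succeq_m\beta^n$ and $\nu\ne\beta^n$. For $m=1$ this completes the proof, since $H_1$ is linear.

For $m\ge2$ put $a'=(n-m)/(m-1)>a$. On a complex hyperplane, the complex Hessian of $Q_{a'}$ has $n-2$ eigenvalues equal to $1$, and the remaining one is at least $-a'$. Since
\[
\binom{n-2}k-a'\binom{n-2}{k-1}\ge0\qquad(1\le k\le m-1),
\]
the restriction is $(m-1)$-subharmonic. For large $A$, a regularized maximum $\varphi$ of $Q_{a'}-2$ and $A\rho_B$ satisfies the hypotheses of Lemma~\ref{lem:convex} and equals $Q_{a'}-2$ on $\{|z|<1/2\}$. There
\[
\ddc\varphi\wedge\Theta=-(a'-a)\,\ddc|z_1|^2\wedge(\ddc|z_*|^2)^{n-1}<0 .
\]
Thus~\eqref{test} is negative, and Lemma~\ref{lem:convex} shows that $\nu$ is not a limit.
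\end{proof}

\end{document}
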